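# Optimal Reserve Pricing in Repeated Second-Price Auctions with Any Number of Strategic Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller sets reserve prices in $T$ second-price auctions with $M$ strategic bidders, who have fixed private valuations and discount rates at most $1-1/H$. Drutsa obtained strategic regret $O(MH\log H\log\log T)$ in this setting. We give a deterministic, horizon-independent algorithm with regret $O(M+H+\log\log T)$. The term $M$ can be removed if bidders of valuation zero, should there be any, bid zero in the first round. Under this condition the minimax regret is $\Theta(\min\{T,\,H+\log\log T\})$ for every $M$. For fixed $H$ and known $T$, it is $(1+o(1))\log_2\log_2T$.

## 1 Introduction

Advertising platforms sell similar goods to the same bidders many times and learn reserve prices from past bids. A bidder who understands this may give up a good today to obtain lower prices later. Drutsa [4] studied this conflict for repeated second-price auctions with $M$ buyers whose valuations are fixed and whose discount rates are at most $\gamma_0<1$. His algorithm divPRRFES has strategic regret at most
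$$M(r\bar v+4)(\log\log T+2)+(24+5r)(M-1).$$
Here $\bar v$ is the highest valuation, $r=\lceil\log_{\gamma_0}((1-\gamma_0)/2)\rceil$, and $\log$ means $\log_2$. In terms of the *discount horizon* $H:=\lceil1/(1-\gamma_0)\rceil$, the bound is $O(MH\log H\log\log T)$. He asked whether the dependence on $M$ can be improved, and whether the lower bound $\Omega(\log\log T)$ holds for $M\ge2$.

We answer both questions and also determine the dependence on $H$. Our main result (Theorem 1) is the bound
$$\kappa\log\log T+O(H)+3M,$$
where $\kappa=3$ for a horizon-independent algorithm and $\kappa=1$ if the seller knows $T$. The term $3M$ is needed only to screen out buyers of valuation exactly zero. It can be dropped if such buyers bid zero in an opening auction, and in particular if all valuations are positive. Theorem 2 shows that the other two terms are necessary for every $M$, and that the coefficient $\kappa=1$ is optimal.

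## 2 Preliminaries: setting, known bounds, and outline of results

**Setting.** We use the model of [4]. Buyer $m\in\{1,\dots,M\}$ has a private valuation $v^m\in[0,1]$ and a private discount rate $\gamma_m\in(0,\gamma_0]$. The seller knows $\gamma_0$. Note that $H\ge2$ and $\gamma_m\le e^{-1/H}$.

In each round, every buyer is shown a personal reserve price and submits a nonnegative bid. A bid qualifies if it meets its reserve. The highest qualifying bid wins, with ties broken uniformly at random. The winner pays the maximum of his reserve and the other qualifying bids. The seller announces a deterministic algorithm that computes the reserves from past bids and possibly $T$. It is *horizon-independent* if it does not use $T$.

A buyer knows $T$ and observes his own reserves, allocations and payments. He is *strategic*: in every round his bid comes from a strategy that maximizes his expected discounted future surplus, given his belief about his rivals. Beliefs may be wrong, and indifferences may be resolved arbitrarily. The *strategic regret* is
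$$\mathrm{SReg}:=T\bar v-\text{total revenue},\qquad \bar v:=\max_m v^m.$$
Our upper bounds hold almost surely for all beliefs and all optimal strategies.

As in [4], the price $1/(1-\gamma_0)>1$ is a *barrage* price: no buyer meets it or expects a rival to meet it. To *offer* a round to a buyer at price $p$ means to give him reserve $p$ and everyone else the barrage price.

Some statements use the following condition, which is vacuous for positive valuations.

> **(Z)** Every buyer of valuation $0$ bids $0$ in the first round.

In the algorithm that relies on (Z), the first round is a second-price auction with zero reserves. A positive bid there is weakly dominated for a buyer of valuation $0$.

**Background on pricing algorithms.** For one truthful buyer and posted prices, the optimal regret is $\Theta(\log\log T)$ [7]. For one strategic buyer there is also a lower bound of order $\min\{T,H\}$ [1]. The best posted-price upper bounds that we know of are $O(H\log H\log\log T)$ [3] and $O(\log T+H\log H)$ [5]. Zuo [10] obtains $O(H)$ for one buyer with menus of fractional allocations, which are not part of the present model. For several buyers we know of no improvement on [4].

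**Overview of the results.** The algorithm of [4] searches for each valuation separately, and each unsuccessful test costs $r$ rounds. We instead use losing bids to collect all reports in a single round (Section 3). A buyer whose report affects future prices is disciplined by the offers that he receives. A buyer who expects his report to be irrelevant is disciplined by the chance of an audit. Only one buyer is audited at a time, so the cost does not grow with $M$ (Section 4). Lower bounds follow in Section 5.

**Related work.** Several ingredients are borrowed. Ascending search with doubly exponential precision is due to Kleinberg and Leighton [7]. Penalization rounds come from [8, 3], and barrage pricing from [4]. Delays that grow with the precision appear in [5]. The menus in [10] withhold a shrinking share of the good, as our windows do. We select the audited buyer by a sum modulo $M$. This is a jointly controlled lottery [2], a device that Walsh [9] uses to derandomize mechanisms. Huang, Liu and Wang [6] treat a more general multi-bidder problem, with regret polynomial in $T$.

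## 3 Scheduling algorithms

**Schedules.** A *scheduling algorithm* has three stages.

1. An *admission* procedure selects a set $S$ of buyers. All other buyers face the barrage price from then on.
2. In one *message round*, everyone faces the barrage price. The bid of each buyer in $S$ is read as a message.
3. The messages determine a *schedule*. It specifies, for each later round, the buyer to whom it is offered (if any) and the price. Later bids are ignored.

In the third stage, a strategic buyer accepts every offer below his valuation. A schedule is therefore worth
$$\sum_{t\le T\text{ offered to him}}\gamma^{t-1}(v-p_t)_+ \tag{1}$$
to a buyer with valuation $v$ and discount rate $\gamma$. His message maximizes the expectation of (1) under his belief about $S$ and the rivals' messages. Messages are simultaneous, so this distribution does not depend on his own message.

**Admission.** We use two procedures.

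*Open admission* is one auction with zero reserves. It admits the buyers who bid a positive amount.

*Exclusive admission* runs trials $i=0,1,\dots$. Trial $i$ offers one round to each buyer in turn at price $\rho_i:=2^{-i}H^{-2}$. If nobody accepts, the seller makes no offers for $H^2$ rounds and then starts the next trial. Otherwise she offers one further round to each buyer at price $\rho_i/H$, and admits those who accept this last offer.

Call the outcome *correct* if all admitted buyers have positive valuations and one of them has valuation $\bar v$.

**Lemma 1.** *Let $\bar v>0$.*

*(a) Assume (Z), and assume that an admitted buyer of positive valuation can secure a positive expectation of (1) under every belief. Then open admission is correct.*

*(b) The rounds of exclusive admission contribute at most $3M+4$ to the regret. If the procedure ends by round $T$, it is correct.*

The proof is in Appendix A.1.

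**Blocks and windows.** For $l\ge0$, put
$$N_l:=2^{2^l+2l},\qquad \varepsilon_l:=N_l^{-2},\qquad B_l:=2^{l+2}H,\qquad n_l:=\lceil2^{-l}H\rceil .$$
An *$l$-block* consists of $B_l$ consecutive rounds. Its first $n_l$ rounds form its *window*. One profitable window outweighs everything that follows its block.

**Lemma 2.** *Suppose that two schedules make the same offers to a buyer up to the end of an $l$-block, with one exception: the first offers him the window of this block at a price at most $v-\varepsilon_l$, and the second does not offer it to him. Then the first schedule is worth at least as much as the second. It is worth strictly more if the window starts by round $T$.*

*Proof.* The claim is immediate if no round is played after the block. Otherwise, let the window start in round $t$. The gain in the window is at least $\gamma^{t-1}\varepsilon_l(1-\gamma^{n_l})/(1-\gamma)$. The loss after the block is at most $\gamma^{t-1+B_l}/(1-\gamma)$. Since $1-\gamma^{n_l}\ge1-\exp(-2^{-l})\ge2^{-l-1}$ and $5l+1\le3\cdot2^l$,
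$$\varepsilon_l(1-\gamma^{n_l})\ge2^{-(2^{l+1}+5l+1)}\ge2^{-5\cdot2^l}>e^{-4\cdot2^l}\ge\gamma^{B_l}.\qquad\square$$

## 4 The Audit–Challenge–Ladder algorithm

We now define a scheduling algorithm, called ACL. It uses the nested grids $G_l:=\{0,\varepsilon_l,\dots,1-\varepsilon_l\}$ and the numbers
$$\Delta_0:=1,\qquad \Delta_l:=4\varepsilon_{l-1}\ \ (l\ge1),\qquad K_l:=\Delta_l/\varepsilon_l .$$

**Messages.** A message is a sequence $(u_l,z_l)_{l\ge0}$ of *reports* $u_l\in G_l$ and *tickets* $z_l\in\mathbb Z/M\mathbb Z$. The reports must be *coherent*:
$$u_l\le u_j\le u_l+2\varepsilon_l\qquad\text{for all }0\le l\le j. \tag{2}$$
Termwise maxima and minima of coherent sequences are coherent. We set $u_{-1}:=0$.

Bids are decoded by a fixed Borel map from $[0,1)$ onto the set of messages, and larger bids are read as $0$. For a given $T$ only finitely many terms matter, so an optimal message exists under every belief.

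**Roles.** If $S$ is empty, no offers are made. Otherwise the schedule consists of phases $l=0,1,\dots$, some of which are designated as *audited*. Ties between reports are broken in favor of the smaller index. Phase $l$ has up to three roles.

- The *incumbent* is the buyer in $S$ with the highest report $u_{l-1}$. This report is the *base price* $q_l$.
- The *challenger* is the buyer with the highest report $u_l$ among the other buyers in $S$, provided that this report is at least $q_l$.
- The *auditee* is the buyer $m\equiv\sum_{j\in S}z^j_l\pmod M$, provided that the phase is audited, $m\in S$, and $m$ is not the incumbent.

The *height* of the incumbent or the challenger is $d:=(u_l-q_l)/\varepsilon_l$, computed from his own report. By (2), it lies in $\{0,\dots,K_l-1\}$.

**The schedule of a phase.** Phase $l$ has four consecutive parts, consisting of $N_l$, $N_l$, $K_l$ and $K_l$ $l$-blocks. Windows are numbered from $1$ within each part. Every round is offered to the incumbent at the base price, with the following exceptions.

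- **Audit (parts 1 and 2).** Write the auditee's report as $u_l=x/N_l+y/N_l^2$ with digits $x,y\in\{0,\dots,N_l-1\}$. He is offered window $N_l-x$ of part 1 at price $x/N_l$, and window $N_l-y$ of part 2 at price $u_l$.
- **Challenge (part 3).** A challenger of height $d$ is offered window $K_l-d$ at his report $u_l$.
- **Ladder (part 4).** An incumbent of height $d$ is offered window $i$ at price $q_l+i\varepsilon_l$ for $i=1,\dots,d$. Window $d+1$ is offered to nobody.

Thus a higher report brings the auditee or challenger an earlier window, as in a Dutch auction. For the incumbent, it postpones the loss of a window.

Let $L$ be the number of phases completed by round $T$, so that phase $L$ is unfinished and possibly empty. Phase lengths do not depend on the messages, and hence neither does $L$. *Horizon-independent ACL* audits every phase. *Known-horizon ACL* audits only phases $L-1$ and $L$.

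**Locating the valuations.** In the next two lemmas, $L\ge1$, and we consider an optimal message of an admitted buyer with valuation $v>0$, in either version of ACL.

**Lemma 3.** *We have $u_{L-1}>v-2\varepsilon_{L-1}$. Consequently, $u_l>v-\Delta_{l+1}$ for $0\le l<L$.*

*Proof sketch.* Raise every report that is too low. Whatever the rivals have sent, the first change in the buyer's offers is an extra window, so Lemma 2 applies. If he expects no change, a random ticket wins him an audit with probability $1/M$. The full proof is in Appendix A.2.

**Lemma 4.** *We have $u_l<v$ for all $l<L$. If the buyer is the incumbent of phase $L$, then at most one ladder window of that phase starts by round $T$ and is either withheld or priced at $v$ or above.*

*Proof sketch.* Capping all reports just below $v$ preserves every profitable offer. If either claim fails, capping also adds a profitable offer with positive probability, possibly after a change of ticket. The full proof is in Appendix A.3.

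In both proofs the probability $1/M$ serves only to make a weak preference strict. It is never weighed against a gain from misreporting. This is why the block lengths need not depend on $M$.

**Theorem 1.** *Let $T\ge2$. Put $\kappa=3$ for horizon-independent ACL and $\kappa=1$ for known-horizon ACL. The following hold for all valuations in $[0,1]^M$, all discount rates in $(0,\gamma_0]^M$, and all beliefs.*

*(a) With exclusive admission, $\mathrm{SReg}\le\kappa\log\log T+8800H+3M$.*

*(b) With open admission and under (Z), $\mathrm{SReg}\le\kappa\log\log T+8800H$.*

*Proof.* We may assume $\bar v>0$. Admission and the message round cost at most $3M+5$ in case (a), and at most $2$ in case (b). Phase $0$ lasts $48H$ rounds, so we may assume that it is completed.

An admitted buyer who reports zero and draws $z_0$ uniformly is the incumbent or the auditee of phase $0$ with probability at least $1/M$, if that phase is audited. If it is not, he can do the same in the audited phase $L-1$. With all his reports equal to zero, either role brings him an offer at price $0$. Hence Lemma 1 applies, and admission is correct.

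By Lemmas 3 and 4, for every $l\le L$ the base price is at least $\bar v-\Delta_l$ and is below the incumbent's valuation. Every round of phase $l$ is therefore sold at a price at least $q_l$, except possibly those in

- one ladder window,
- two audit windows, if the phase is audited,
- the challenge window, if $l=L$.

The other rounds cost at most $\Delta_l$ each. For $l\ge1$ we have $\Delta_lN_l=2^{6-2l}$, so $K_l\le16N_l$. The total cost of these rounds is thus at most
$$48H+\sum_{l\ge1}34N_lB_l\Delta_l=48H+8704H\sum_{l\ge1}2^{-l}=8752H. \tag{3}$$

Phase $L-1$ has at least $2^{2^{L-1}}$ rounds, so $L\le\log\log T+1$ and
$$\sum_{l=0}^Ln_l\le2H+\log\log T+2. \tag{4}$$
The exceptional windows contain at most $3\sum_{l\le L} n_l+H$ rounds in the horizon-independent version, and at most $\sum_{l\le L} n_l+5H$ rounds in the known-horizon version. In both versions this is at most $\kappa\log\log T+7H+6$. Adding the contributions proves the theorem. $\square$

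## 5 Lower bounds

The bound of [7] concerns a seller who sees only acceptances and rejections. Here a single bid can carry unlimited information, and ties with rivals can produce random allocations. For one buyer, Zuo [10] relates direct mechanisms with binary allocations to posted prices. We give a direct argument that covers every $M$ and identifies the leading constant. Part (a) below adapts the bound of [1], and the nested counting in part (b) is in the spirit of [7].

A *simple instance* is one in which buyers $2,\dots,M$ have valuation $0$ and always bid $0$, and buyer $1$ knows this. Their behavior is optimal. If $v^1>0$, condition (Z) holds. As the definition of strategic regret requires, we consider algorithms against which buyer $1$ has an optimal strategy.

**Theorem 2.** *Let $T\ge2$, $M\ge1$ and $\gamma\in(0,1)$. Suppose that an algorithm has regret at most $R$ on all simple instances with $v^1\in[1/2,1]$ and $\gamma_1=\gamma$.*

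*(a) $R\ge\frac14\sum_{t=1}^T\gamma^{t-1}$.*

*(b) If $R\ge1$, then $2R+2+\log\log(20MR^2)\ge\log\log T$.*

*(c) If $R\ge1$ and $\gamma<1/3$, then $R+1+\log\log(20R^2)\ge\log\log T$.*

*Proof sketch.* Two valuations at distance $\delta$ must receive different allocations within about $R/\delta$ rounds, whatever they bid. But each valuation can miss only $O(R)$ goods. The full proof is in Appendix A.4.

Part (b) gives $\Omega(\log\log T)$ for every fixed $M$ and $\gamma$, as asked in [4]. Let $R^*(T,M,\gamma_0)$ be the minimax strategic regret under (Z).

**Corollary 1.** *With absolute implied constants,*
$$R^*(T,M,\gamma_0)=\Theta\big(\min\{T,\;H+\log\log T\}\big).$$
*For fixed $\gamma_0$ and $T\to\infty$, we have $R^*=(1+o(1))\log\log T$ uniformly in $M$.*

*Proof.* The upper bounds follow from Theorem 1(b) and $\mathrm{SReg}\le T$. For the lower bounds, apply Theorem 2(c) with $\gamma=\min\{\gamma_0,1/4\}$. Also apply Theorem 2(a) with $\gamma=\gamma_0$, where $\sum_{t\le T}\gamma_0^{t-1}\ge(1-1/e)\min\{T,H/2\}$. $\square$

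## 6 Discussion and extensions

**Posted prices.** For one buyer, the ladder works without messages. This closes the gap between the upper bounds of [3, 5] and the lower bounds of [1, 7] in their own model.

**Proposition 1.** *For $M=1$, there is a horizon-independent posted-price algorithm with $\mathrm{SReg}\le\log\log T+8800H$ for all $T\ge2$.*

The proof is in Appendix A.5.

**Dependence on $M$ without (Z).** Call an algorithm *exclusive* if each round is offered to at most one buyer, at a price in $[0,1]$. ACL with exclusive admission is such an algorithm. By Theorem 2 and the next proposition, its worst-case regret has the optimal order within this class.

**Proposition 2.** *Without (Z), every exclusive algorithm has worst-case regret at least $\min\{T,M-1\}$.*

*Proof.* For each $m$, fix a pure strategic behavior $\sigma^m$ for valuation $1$. Let buyer $m$ follow $\sigma^m$ until it would accept a positive price, and bid $0$ from that round on. He never pays, so this is optimal for valuation $0$.

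At most one buyer departs from his $\sigma^m$ in each round. Some buyer therefore follows it throughout the first $\min\{T,M-1\}$ rounds. Give him valuation $1$ and behavior $\sigma^m$, and give the others valuation $0$. Those rounds are unchanged and earn nothing, while each later round earns at most $1$. $\square$

**What remains open.** Without (Z), we do not know whether a non-exclusive algorithm can avoid the additive term $M$. For horizon-independent algorithms with $M\ge2$, we only place the best coefficient of $\log\log T$ between $1$ and $3$. We have not optimized the constant $8800$. Finally, the incentives in ACL are strict but can be very small, so the analysis depends on buyers optimizing exactly, as the model assumes.

## 7 Conclusions

The number of buyers, their patience and the time horizon enter the regret additively. Under (Z), the number of buyers does not enter at all, and the remaining bound $O(H+\log\log T)$ is optimal. The improvement comes from collecting all reports at once and auditing one buyer at a time.

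## A Deferred proofs

### A.1 Proof of Lemma 1

(a) By (Z), no buyer of valuation $0$ is admitted. For $v>0$, bidding $v$ earns at least as much in the first round as bidding $0$, whatever the rivals bid. It also secures a positive continuation value, whereas bidding $0$ forfeits all later rounds. So every buyer with $v>0$ is admitted.

(b) We first show that a buyer with $v\ge2\rho_i$ accepts in trial $i$. Take any strategy that rejects. Compare it with the strategy that accepts now, accepts the admission offer, sends the message that the first strategy would send (any message if there is none), and then accepts exactly the offers below $v$. Whether a rival accepts in this trial does not depend on the buyer's choice, since the rivals' observations during the trial do not.

- If a rival accepts, the second strategy earns at least $v-\rho_i>0$ more, in current value.
- If no rival accepts, the second strategy earns at least $v/2$. The first earns at most $\gamma^{H^2}vH\le vHe^{-H}<v/2$.

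So rejection is not optimal, and a trial in which all buyers reject implies $\bar v<2\rho_i$. Such trials and their pauses cost at most $\sum_i2\rho_i(M+H^2)\le M+4$. The last trial and the admission offers occupy at most $2M$ further rounds.

A buyer who accepts $\rho_i$ has continuation surplus at most $v\sum_{j=0}^{T-1}\gamma^j-\rho_i$. This must be nonnegative, so $v>\rho_i/H$. After a successful trial we therefore have $\bar v>\rho_i/H$, and a buyer of valuation $\bar v$ strictly prefers to accept the admission offer. A buyer of valuation $0$ strictly prefers to reject it. $\square$

### A.2 Proof of Lemma 3

Let $a_l$ be the largest element of $G_l$ not exceeding $v-\varepsilon_l$, or $0$ if there is none. This sequence is nondecreasing and satisfies $v-2\varepsilon_l<a_l<v$, so it is coherent. Consider the new message with reports $u'_l:=\max\{u_l,a_l\}$ and the same tickets.

Fix $S$ and the rivals' messages. The *state* of a phase is its incumbent together with its base price. Call phase $l$ *marked* if $u'_l>u_l$ and the buyer has a role in it under the new message.

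*Before the first marked phase.* The state of phase $0$ is the same under both messages. Suppose that phase $j$ is unmarked and has the same state under both.

If $u'_j=u_j$, the whole phase and the next state coincide. If $u'_j>u_j$, the buyer has no role under the new message, and hence none under the old one. He receives no offers in either case. Moreover, a rival's report outranks $u'_j$: either $u'_j<q_j$ and the incumbent's report does, or the report of another non-incumbent does. So the next states again coincide.

By induction, his offers coincide until the first marked phase, and that phase has the same state under both messages.

*The first marked phase.* Let $l$ be this phase, if it exists. Then $u'_l=a_l>0$, so $u'_l\le v-\varepsilon_l$. There are three cases.

1. He is the incumbent. Parts 1–3 are unchanged. If $d$ is his old height, the first difference is ladder window $d+1$. It was withheld and is now offered at a price at most $u'_l$.
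2. He is the auditee. The first digit in which the reports differ is larger in $u'_l$. In the corresponding part he now receives an earlier window, at a price at most $u'_l$. His preceding offers are unchanged.
3. He is the challenger and not the auditee. He now receives a window at price $u'_l$. Under the old message he received a later window or none.

Lemma 2 applies in each case. Thus the new message is always at least as good as the old one, and it is strictly better whenever some phase $l\le L-1$ is marked.

*Strict improvement.* Suppose that $u_{L-1}\le v-2\varepsilon_{L-1}$, so that $u'_{L-1}>u_{L-1}$. Since the old message is optimal, phase $L-1$ is almost surely unmarked under the buyer's belief. So under the new message he almost surely has no role in it.

Now also replace $z_{L-1}$ by a uniform ticket. With probability $1/M$ he becomes the auditee of this completed phase and receives offers below $v$. None of his other offers changes. This is a strict improvement, a contradiction.

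Finally, for $l<L$, (2) gives $u_l\ge u_{L-1}-2\varepsilon_l>v-4\varepsilon_l=v-\Delta_{l+1}$. $\square$

### A.3 Proof of Lemma 4

Let $c_l$ be the largest element of $G_l$ strictly below $v$. This sequence is coherent. The *capped* message has reports $\min\{u_l,c_l\}$ and the same tickets. It changes exactly the reports that are at least $v$. Call an offer *profitable* if its price is below $v$. Capping cannot turn a non-incumbent into the incumbent.

*Capping preserves every profitable offer.* Fix $S$, the rivals' messages and a phase $l$. If $u_l<v$, then also $u_{l-1}<v$, and the phase is unchanged. If $u_l\ge v$, there are three cases under the original message.

1. He is not the incumbent. His only possible profitable window is the first audit window, with price $x/N_l<v$. In that event $x/N_l\le c_l<u_l$, so $c_l$ also has first digit $x$, and the offer is preserved.
2. He is the incumbent and $u_{l-1}\ge v$. He has no profitable offer in this phase.
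3. He is the incumbent and $u_{l-1}<v$. He remains the incumbent at the same base price. His height falls from $d$ to $d^*_l:=(c_l-u_{l-1})/\varepsilon_l<d$. Only ladder windows $d_l^*+1,\dots,d+1$ change, and none of them was profitable. After capping, window $d_l^*+2$ is offered to him at the profitable price $u_{l-1}$.

The position of window $d^*_l+2$ depends only on $v$ and the buyer's own message.

*Strict improvement.* Suppose that one of the following holds:

- (i) $l=L-1$ and $u_l\ge v$;
- (ii) $l=L$, $u_{l-1}<v\le u_l$, and ladder window $d^*_l+2$ starts by round $T$.

In both cases phase $l$ is audited, and its part 2 ends by round $T$.

Assume first that, under the capped message, the buyer is the incumbent of phase $l$ with positive probability. On this event he was also the incumbent originally. In case 2, which can occur only under (i), capping gains him offers at the new base price $c_{l-1}<v$. In case 3, it gains him window $d^*_l+2$. So capping is a strict improvement.

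Otherwise he is almost surely not the incumbent under the capped message. If he is the auditee with positive probability, he gains the part-2 offer at price $c_l<v$. By cases 1 and 2, he had no profitable offer in that part before. If he is almost surely not the auditee, a uniform ticket $z_l$ gains him this offer with probability $1/M$ and loses him nothing.

Thus (i) and (ii) each contradict optimality. Excluding (i) gives $u_l\le u_{L-1}<v$ for all $l<L$.

Now let the buyer be the incumbent of phase $L$. If $u_L<v$, one ladder window is withheld and all others are profitable. If $u_L\ge v$, then windows $1,\dots,d^*_L$ are profitable, and window $d^*_L+2$ starts after round $T$ because (ii) is excluded. $\square$

### A.4 Proof of Theorem 2

In a simple instance, the reserves are determined by the bids of buyer $1$. The value of any strategy is an average of the values of fixed bid sequences. So for each $v\in[1/2,1]$ we may fix an optimal bid sequence.

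Let $p_t(v)$ be his reserve in round $t$, which he pays if he wins, and let $a_t(v)$ be his probability of winning. Then $a_t(v)\in\{0,1\}$ unless he bids $0$ at reserve $0$, in which case $a_t(v)\in\{1,1/2,\dots,1/M\}$. Define
$$s_t(v):=\sum_{j=t}^T\gamma^{j-t}a_j(v)\big(v-p_j(v)\big).$$
We have $s_t(v)\ge0$, since he can bid $0$ from round $t$ on.

For any numbers $f_t$ and $F_t:=\sum_{j\ge t}\gamma^{j-t}f_j$,
$$\sum_tf_t=F_1+(1-\gamma)\sum_{t\ge2}F_t. \tag{5}$$
The regret bound at valuation $v$ therefore reads
$$R\ge v\sum_t\big(1-a_t(v)\big)+s_1(v)+(1-\gamma)\sum_{t\ge2}s_t(v). \tag{6}$$
A buyer of valuation $w>v$ can copy the bids of $v$, so
$$s_1(w)\ge s_1(v)+(w-v)\sum_j\gamma^{j-1}a_j(v). \tag{7}$$

**Part (a).** By (6), $\sum_t(1-a_t(1/2))\le2R$. Then (6) and (7) give $R\ge s_1(1)\ge\frac12\big(\sum_t\gamma^{t-1}-2R\big)$, as required.

**Separation of valuations.** We claim that, for $v<w$ and $\tau\le T$,
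$$a_t(v)=a_t(w)\text{ for all }t\le\tau\quad\Longrightarrow\quad\tau(w-v)\le R. \tag{8}$$
Put $\delta:=w-v$ and let $t\le\tau$. Valuation $v$ can copy $w$ before round $t$ and bid $0$ afterwards. Hence
$$s_1(v)\ge s_1(w)-\gamma^{t-1}s_t(w)-\delta\sum_{j<t}\gamma^{j-1}a_j(w).$$
Adding (7) yields $s_t(w)\ge\delta\sum_{j=t}^\tau\gamma^{j-t}a_j(w)$. Insert this into (6), and apply (5) to the sequence $a_t(w)$ truncated at $\tau$. This gives
$$R\ge w\sum_{t\le\tau}\big(1-a_t(w)\big)+\delta\sum_{t\le\tau}a_t(w)\ge\delta\tau .$$

**Parts (b) and (c).** Call a round with $a_t(v)<1$ a *miss*. At a miss, $a_t(v)$ takes one of at most $J$ values and $1-a_t(v)\ge\lambda$, where $(J,\lambda)=(M,1/2)$.

If $\gamma<1/3$, we may take $(J,\lambda)=(1,1)$. Indeed, entering a tie yields at most $v/2+v\gamma/(1-\gamma)<v$, whereas a positive bid wins the good for free.

Let $V_0:=\{1-i/T:\ i\in\mathbb Z,\ 0\le i\le T/(2R)\}$. By (6) and $R\ge1$, every $v\in V_0$ has at most $k^*:=\lfloor(R+1)/\lambda\rfloor$ misses. Put
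$$\mu_k:=10JR\,(20JR^2)^{-2^k}.$$
Then $|V_0|\ge\mu_0T$ and $\mu_{k+1}=\mu_k^2/(10JR)$.

Suppose that $V_k\subseteq V_0$ has at least $\mu_kT$ elements, all of which have at least $k$ misses and agree on the times and allocations of the first $k$. Suppose also that $5R/\mu_k\le T$, and put $\tau:=\lceil4R/\mu_k\rceil\le5R/\mu_k$.

The elements of $V_k$ with no $(k+1)$-st miss by round $\tau$ have identical allocations up to that round. By (8), they lie in an interval of length $\mu_k/4$. So there are at most $\mu_kT/4+1\le\mu_kT/2$ of them. The remaining elements fall into at most $J\tau$ classes according to the time and allocation of the next miss. The largest class $V_{k+1}$ has at least $\mu_kT/(2J\tau)\ge\mu_{k+1}T$ elements.

The numbers $\mu_k$ decrease. If $5R/\mu_{k^*}\le T$, this construction would produce a valuation with $k^*+1$ misses, which is impossible. Hence
$$T<5R/\mu_{k^*}\le(20JR^2)^{2^{k^*}}.$$
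Taking logarithms twice proves (b) and (c). $\square$

### A.5 Proof of Proposition 1

Start with $q_0=0$. Phase $l$ consists of $K_l+1$ $l$-blocks, with default price $q_l$. Until the ladder stops, window $i$ has price $q_l+i\varepsilon_l$. The ladder stops when the buyer rejects the first round of a window. The rest of that window is then priced at $1$, which gives him no surplus, and the later windows of the phase have price $q_l$. The next base price $q_{l+1}$ is the price of the last ladder window whose first round he accepted before the stop, or $q_l$ if there is none. No other decision affects the prices.

The case $v=0$ is trivial. For $v>0$, we show by induction that $v-\Delta_l\le q_l<v$. Consider the first round of a ladder window with price $p$.

- If $p\le v-\varepsilon_l$, he accepts. By Lemma 2, every schedule that follows acceptance is worth more than every schedule that follows rejection.
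- If $p$ is the first ladder price at or above $v$, its index is at most $K_l$, so the phase has another window. Rejection gives him all rounds of the phase after the current window at price $q_l$. Acceptance gives him no additional profitable round, now or later, and makes the next window unprofitable. So he rejects whenever that next window starts by round $T$.

A completed phase therefore ends with $v-2\varepsilon_l<q_{l+1}<v$, which continues the induction. In every phase, including the unfinished one, all played rounds outside at most one window are sold at a price at least $q_l$.

Phase $l$ is no longer than in ACL and has at least $2^{2^l}$ rounds. So (3) and (4) bound the regret by $8752H+2H+\log\log T+2\le\log\log T+8800H$. $\square$
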